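\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\op}[1]{\mathbf{#1}}
\newcommand{\K}{\op K}
\newcommand{\C}{\op C}
\newcommand{\B}{\op B}
\newcommand{\I}{\op I}
\newcommand{\J}{\op J}
\newcommand{\Pp}{\op P}
\newcommand{\V}{\op V}
\newcommand{\Ra}{\op R_\alpha}
\newcommand{\Ga}{\op G_\alpha}
\newcommand{\Sa}{\op S_\alpha}
\newcommand{\Ma}{\op M_\alpha}
\newcommand{\HH}{\mathbb H}
\newcommand{\xad}{x_\alpha^\delta}
\newcommand{\post}{\Pi_\alpha^\delta}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\spc}{\mathrm{SPC}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{xmpl}{Example}
\numberwithin{equation}{section}

\title[Gaussian posteriors without link conditions]{Inconsistency of Gaussian posteriors in classical inverse problems, and contraction without link conditions}
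\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
In an injective linear inverse problem, a Gaussian prior of full support is consistent at every element if its covariance commutes with the operator. We show that consistency fails for the usual priors in the classical severely ill-posed problems on an interval: Gaussian deblurring, Laplace inversion, band-limited extrapolation and downward continuation. For a Mat\'ern prior of half-integer smoothness $\nu\ge3/2$, consistency holds for Sobolev smoothness $\beta>\nu/2$ and fails for $\beta<\nu/2$. No choice of the prior scale, whether empirical or hierarchical, repairs this. We also determine what holds for all operators. A Gaussian prior is consistent for every injective operator exactly on its Cameron--Martin space, and there we bound the contraction in terms of the minimax risk, with a sharp exponent.
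\end{abstract}
\maketitle

\section{Setup and Problem formulation}\label{sec:setup}

Let $\K\colon X\to Y$ be a bounded linear operator between infinite-dimensional separable real Hilbert spaces. We observe
\[
y^\delta=\K x+\delta\xi,
\]
where $\xi$ is Gaussian white noise. The prior is $\mathcal N(0,\frac{\delta^2}{\alpha}\C)$, with $\C$ injective and of trace class. The choice $\alpha=\delta^2$ gives the \emph{fixed prior} $\mathcal N(0,\C)$. Its Cameron--Martin space $\HH$ is the range of $\C^{1/2}$, with $\norm x_\HH=\norm{\C^{-1/2}x}$. Put $\B=\K\C^{1/2}$, $\Sa=\alpha(\alpha\I+\B^*\B)^{-1}$ and
\[
\Ga=\C\K^*(\alpha\I+\B\B^*)^{-1},\qquad \Ra=\Ga\K,\qquad \Ma=\C^{1/2}\Sa\C^{1/2}.
\]
The posterior $\post$ is Gaussian, with mean $\xad=\Ga y^\delta$ and covariance $\frac{\delta^2}\alpha\Ma$. With the bias $b_x(\alpha)=\norm{x-\Ra x}$, the squared posterior contraction $\spc_x(\alpha,\delta)=\mathbb E\int\norm{z-x}^2\,\post(dz)$ satisfies
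\begin{equation}\label{eq:spc}
b_x^2(\alpha)+\frac{\delta^2}{\alpha}\tr\Ma\le\spc_x(\alpha,\delta)\le b_x^2(\alpha)+\frac{2\delta^2}{\alpha}\tr\Ma,
\end{equation}
see \cite[\S1]{M}. Spectral calculus gives
\begin{equation}\label{eq:basic}
(\I-\Ra)\C^{1/2}=\C^{1/2}\Sa,\qquad\norm{\Ra x}_\HH\le\norm{\K x}/\sqrt\alpha .
\end{equation}

The posterior is \emph{consistent} at $x$ if its mass on each ball around $x$ tends to one in probability as $\delta\to0$. For injective $\K$ we have $\Sa\to0$ strongly and $\tr\Ma\to0$ as $\alpha\to0$. Since $\xad$ is symmetric about $\Ra x$, the fixed prior is then consistent at $x$ exactly if $b_x(\alpha)\to0$.

If $\K^*\K$ commutes with $\C$, then $b_x(\alpha)=\norm{\Sa x}$, and consistency holds everywhere. Rates in this case are known \cite{KVZ11,KVZ13,ASZ}. For the heat equation, a prior which is smoother than the truth even attains the optimal rate without tuning \cite{KVZ13}. Math\'e \cite{M}, following \cite{ALS}, replaced commutativity by a link condition $\norm{\K u}\asymp\norm{\psi(\C)u}$. He recovered the commuting rates for a range of smoothness which includes elements outside $\HH$. Later studies \cite{GVY,JPG,AM} also tie the operator to the prior by norm equivalences, and so does the theory of oversmoothing penalties \cite{Nat,HM}. The approach of \cite{KS} requires instead a modulus of continuity on sets which carry the posterior.

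We ask whether such links are only a tool of the proofs. The answer depends on whether $x\in\HH$.
\begin{itemize}
\item Outside $\HH$, consistency fails in textbook problems (Theorem~\ref{thm:incons}). For instance, take Gaussian deblurring on an interval, the covariance $(-\Delta)^{-2}$ with Dirichlet conditions, and $x\equiv1$. Then the posterior of the fixed prior leaves every ball of $L_2$, and no choice of $\alpha$ gives consistency. Theorem~\ref{thm:sharp} gives the exact exponent of the bias and the smoothness threshold for consistency.
\item The space $\HH$ is exactly the set on which consistency holds for all injective operators. On its unit ball the minimax risk alone controls the contraction (Theorem~\ref{thm:all}).
\end{itemize}
Inconsistent nonparametric posteriors have long been known in other models \cite{F,DF}. We are not aware of an earlier result of this kind for the conjugate model with classical operators and priors.

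The mechanism is as follows. The data fix the Legendre coefficients of the posterior mean up to some degree $N$, and its coefficients beyond $N$ are very small. The mean also satisfies the boundary conditions of $\C^{-1}$. These must therefore be enforced by the few coefficients near $N$, as in the tau method of Lanczos (see \cite{CHQZ}), and the linear system for these coefficients is nearly singular.

Section~\ref{sec:type} introduces the operators and priors. Section~\ref{sec:bias} treats the bias, and Section~\ref{sec:spread} the spread and the noise. The theorems are assembled in Section~\ref{sec:spc} and discussed in Section~\ref{sec:concl}.

\section{Operators of polynomial type and Markov priors}\label{sec:type}

\subsection{Assumptions}
In the following two assumptions $X=L_2(-1,1)$. Smooth means $C^\infty$ on $[-1,1]$, and $p_0,p_1,\dots$ are the orthonormal Legendre polynomials.

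\begin{ass}[operator of polynomial type]\label{ass:K}
There are a map $\op Tf=w\cdot(f\circ\tau)$, with $w>0$ smooth and $\tau$ an increasing smooth diffeomorphism of $[-1,1]$, an orthonormal basis $(v_m)_{m\ge0}$, numbers $\kappa_m>0$ and $0<q<1$ such that
\[
\norm{\K f}^2\asymp\sum_m\kappa_m^2\scalar{\op Tf}{v_m}^2,\qquad
|\scalar{v_m}{p_l}|\lesssim q^{|m-l|},\qquad
\frac1{m+1}\lesssim\frac{\kappa_{m+1}}{\kappa_m}\le q .
\]
We put $N=N(\alpha)=\min\{m:\kappa_m^2\le\alpha\}$.
\end{ass}

\begin{ass}[Markov prior]\label{ass:C}
For an integer $s\ge2$, the covariance $\C$ is the inverse of a differential operator $\op A=\sum_{k\le2s}a_kD^k$ with smooth coefficients and nonvanishing $a_{2s}$. The domain of $\op A$ consists of all $f\in H^{2s}$ with $\ell_i^\pm f=0$, $1\le i\le s$. Here $\ell_i^\pm f$ is a linear combination of derivatives of $f$ at $\pm1$ of exact order $k_i^\pm$, and $0\le k_1^\pm<\dots<k_s^\pm<2s$. Moreover $H_0^s\subset\HH\subset H^s$, and $\norm f_\HH\asymp\norm f_{H^s}$ on $\HH$. We put $\nu=s-1/2$.
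\end{ass}

\begin{Def}[boundary exponent]
An element $x\in L_2$ has \emph{boundary exponent} $\gamma>-1/2$ if $x(t)=(1+t)^\gamma\chi(t)$ near $-1$, with $\chi$ smooth and $\chi(-1)\ne0$, and if $\gamma$ is either not an integer or one of the $k_i^-$.
\end{Def}

\subsection{Prototypical examples}
Assumption~\ref{ass:C} covers the standard covariances $(\varkappa^2-D^2)^{-s}$, see \cite{St}, with Dirichlet conditions ($k_i^\pm=2i-2$, $\varkappa\ge0$) or Neumann conditions ($k_i^\pm=2i-1$, $\varkappa>0$). It also covers the stationary Mat\'ern process of smoothness $\nu$, restricted to the interval. Its kernel is the decaying fundamental solution of $(\varkappa^2-D^2)^s$. Hence $\HH=H^s$, and the boundary conditions are $D^{i-1}(D\pm\varkappa)^sf(\pm1)=0$.

\begin{prop}\label{prop:ex}
The operator $\K f(\omega)=\int_{-1}^1k(\omega,t)f(t)\,dt$, with values in $L_2(\Omega)$, satisfies Assumption~\ref{ass:K} in the following cases, where $d>0$.
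\begin{enumerate}
\item $\Omega$ is any bounded interval, and $k=e^{-(\omega-t)^2/d}$ (Gaussian deblurring, or the backward heat equation on the line) or $k=e^{-\omega t}$ (Laplace inversion).
\item $\Omega=[-d,d]$ and $k=e^{i\omega t}$ (band-limited extrapolation).
\item $\Omega=\mathbb R$ and $k=1/(d^2+(\omega-t)^2)$ (downward continuation).
\end{enumerate}
In the first two cases $N\asymp\log(1/\alpha)/\log\log(1/\alpha)$, and in the third $N\asymp\log(1/\alpha)$.
\end{prop}

\begin{proof}
In cases (1) and (2) we change $\omega$ affinely, drop factors which depend on $\omega$ alone, and put those which depend on $t$ alone into $w$. This leaves the injective operator $\op E$ with kernel $e^{c\omega t}$ on $[-1,1]^2$, where $c^2\in\mathbb R\setminus\{0\}$. As in \cite{SP}, it commutes with $-D(1-t^2)D-c^2t^2$. The latter has simple eigenvalues $\Lambda_m+O(1)$, where $\Lambda_m:=m(m+1)$. Its real orthonormal eigenfunctions $v_m$ therefore satisfy $\op Ev_m=\zeta_mv_m$ with $\zeta_m\neq0$.

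Let $\beta_l=\scalar{v_m}{p_l}$. For large $m$ and $l\ne m$, the differential equation gives $|\beta_l|\le\frac Cm\max_{|i-l|\le2}|\beta_i|$. Hence $|\beta_l|\le(C/m)^{\lceil|l-m|/2\rceil}$. The finitely many other $v_m$ are entire, so the localization holds with $q=1/2$. Next, differentiate $\op Ev_{m+1}=\zeta_{m+1}v_{m+1}$ and integrate against $v_m$:
\[
c\,\zeta_m\scalar{tv_{m+1}}{v_m}=\zeta_{m+1}\scalar{v_{m+1}'}{v_m}.
\]
We have $\scalar{tp_{m+1}}{p_m}\to1/2$, and $\scalar{p_l'}{p_i}$ equals $\sqrt{(2l+1)(2i+1)}$ if $l-i$ is positive and odd, and zero otherwise. With the bound on $\beta_l$ this yields $|\zeta_{m+1}/\zeta_m|\sim|c|/(4m)$. Take $\kappa_m=|\zeta_m|$, altered at finitely many indices.

In case (3), by the Paley--Wiener theorem, $\norm{\K f}$ is equivalent to the norm of $g\mapsto\int fg$ on the Hardy space of the strip $|\operatorname{Im}z|<d$. Let $E_\rho$ be the ellipse with foci $\pm1$ and sum of semiaxes $\rho>1$. Its symmetric Riemann map sends $[-1,1]$ to an interval $[-a,a]$, and $a$ takes every value in $(0,1)$ as $\rho$ varies. So for some $\rho$ a conformal map $\tau$ from $E_\rho$ onto the strip preserves $[-1,1]$ and its orientation. The map $\op Tg=\sqrt{\tau'}\,(g\circ\tau)$ is unitary on $L_2(-1,1)$, and it is an isomorphism of the Hardy spaces, see \cite{BK}.

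On $E_\rho$ the squared Hardy norm is equivalent to $\sum\rho^{2m}|g_m|^2$, with the Chebyshev coefficients $g_m$. The two conversion matrices between Chebyshev and Legendre coefficients are triangular. Their entries are bounded, because $|p_m(\cos\vartheta)|\lesssim(\sin\vartheta)^{-1/2}$. By Young's inequality we may thus use Legendre coefficients instead. Duality gives the claim with $v_m=p_m$ and $\kappa_m=\rho^{-m}$.
\end{proof}

\subsection{Calculus with polynomials}
Assumptions~\ref{ass:K} and~\ref{ass:C} are in force from here through \S\ref{sec:upper}. Replacing $(x,\K,\C)$ by $(\op Tx,\K\op T^{-1},\op T\C\op T^*)$ maps the posterior to its image under $\op T$. It preserves Assumption~\ref{ass:C}, the orders $k_i^\pm$ and boundary exponents, and it preserves Sobolev norms up to constants. In proofs we therefore take $\op T=\I$.

Let $\Pp_n$ and $\V_n$ be the orthogonal projections onto the spans of $(p_m)_{m<n}$ and $(v_m)_{m<n}$. Estimating Hilbert--Schmidt norms, we find
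\begin{equation}\label{eq:loc}
\norm{(\I-\Pp_{n+r})\V_n}+\norm{(\I-\V_{n+r})\Pp_n}\lesssim q^r .
\end{equation}
Let $\J$ denote integration from $-1$. We use Markov's inequality $\norm{f'}\lesssim n^2\norm f$ for polynomials of degree $n$, and Jackson's inequality $\norm{f-\Pp_nf}\lesssim n^{-j}\norm f_{H^j}$, see \cite{CHQZ}.

\begin{lem}\label{lem:inverse}
For large $n$ and all $g\in Y$ we have $\norm{\K^*g}\lesssim n^{4s}(\norm{\B^*g}+\kappa_n\norm g)$.
\end{lem}

\begin{proof}
Let $\psi$ be a polynomial of degree below $2n$, and let $f=(1-t^2)^s\psi\in H_0^s$. Since $\norm\psi_\infty^2\le2n^2\norm\psi^2$, at least half of $\int\psi^2$ comes from $|t|\le1-1/(8n^2)$. Therefore
\[
n^{-2s}\norm\psi^2\lesssim\scalar\psi f\le\norm{\C^{1/2}\psi}\,\norm f_\HH\lesssim n^{2s}\norm{\C^{1/2}\psi}\,\norm\psi .
\]
Apply this to $\psi=\Pp_{2n}\K^*g$. By \eqref{eq:loc} and $\norm{\K(\I-\V_n)}\lesssim\kappa_n$ we have $\norm{\K^*g-\psi}\lesssim q^n\norm{\K^*g}+\kappa_n\norm g$. The resulting term $n^{4s}q^n\norm{\K^*g}$ is absorbed for large $n$.
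\end{proof}

Fix $0<\varepsilon<1/2$, put $r=\lceil N^\varepsilon\rceil$, and let $\alpha\to0$. A quantity is \emph{moderate} if it is $O(N^a)$ for some $a$, and \emph{negligible} if it is $O(N^{-a})$ for all $a$. For functions this refers to the $L_2$-norm unless we say otherwise. The constants in our conclusions depend only on $\K,\C,\varepsilon$ and the constants in the hypotheses.

\begin{lem}\label{lem:ode}
Let $f$ be a moderate polynomial of degree below $n$, where $2s\le n\le2N$. Then $\op Af$ is negligibly close in $L_2$, and $\C f$ is negligibly close in $H^{2s}$, to a polynomial of degree below $n+r$.
\end{lem}

\begin{proof}
A smooth function is negligibly close, uniformly on $[-1,1]$, to a polynomial of degree at most $r^{1/3}$. With Markov's inequality this proves the first claim.

The function $h=\C f$ is moderate in $H^{2s}$. Write $h=h_0+\J^{2s}u$, where $h_0$ is the Taylor polynomial at $-1$. Then
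\[
(\I+\op W)u=\frac{f-\op Ah_0}{a_{2s}},\qquad\op W=\sum_{k<2s}\frac{a_k}{a_{2s}}\J^{2s-k}.
\]
A Volterra operator with bounded kernel satisfies $\norm{\op W^j}\le C^j/(j-1)!$. So $u$ changes negligibly if we first replace $1/a_{2s}$ and $a_k/a_{2s}$ by polynomials as above, and then stop the Neumann series after $\lceil r^{1/3}\rceil$ terms. The result is a polynomial of degree $n+O(r^{2/3})$.
\end{proof}

\subsection{Boundary functionals}
We fix an endpoint and drop the sign from $k_i^\pm$ and $\ell_i^\pm$. Recall that
\[
p_m^{(k)}(\pm1)=(\pm1)^{m+k}\frac{\sqrt{m+1/2}}{2^kk!}\prod_{j=0}^{k-1}(\Lambda_m-\Lambda_j),
\]
and that $|p_m^{(k)}|$ is maximal at $\pm1$. After rescaling $\ell_i$ we thus have $\ell_ip_m=(\pm1)^m\sqrt{m+1/2}\,\pi_i(\Lambda_m)$, where $\pi_i$ is a monic polynomial of degree $k_i$.

As $n\to\infty$, the polynomials $\Lambda_n^{-k_i}\pi_i(\Lambda_nu)$ tend to the monomials $u^{k_i}$, whose Wronskian at $u=1$ is not zero. Hence for large $n$ there are matrices $(c_{li}(n))$, with an invertible limit, such that
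\[
Q_l(u):=\sum_ic_{li}(n)\Lambda_n^{-k_i}\pi_i(\Lambda_nu)=(u-1)^l+O(|u-1|^s),\qquad0\le l<s,
\]
uniformly in $n$ and bounded $u$. We define $F_l^\pm=\sum_ic_{li}(n)\Lambda_n^{-k_i}\ell_i$. These functionals depend on $n$, are uniformly bounded on $H^{2s}$, and span the boundary conditions. They satisfy
\begin{equation}\label{eq:F}
\begin{aligned}
F_l^\pm p_m&=(\pm1)^m\sqrt{m+1/2}\;Q_l(\Lambda_m/\Lambda_n),\\
|F_l^\pm p_m|&\lesssim n^{1/2-l}(1+|m-n|)^l\quad\text{for }m\le2n .
\end{aligned}
\end{equation}
Thus $F:=F_{s-1}^-$ is very small on the degrees near $n$. It still detects boundary exponents, as we show next. Write $e_\gamma(t)=(1+t)^\gamma$.

\begin{lem}\label{lem:F}
For $\gamma>-1/2$ the sequence $n^{2\gamma}F(\Pp_ne_\gamma)$ converges. The limit is not zero if $\gamma$ is not an integer or is one of the $k_i$. Moreover, $|F(\Pp_n(e_{2s}f))|\lesssim n^{1-\nu}\norm f$ for $f\in L_2$.
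\end{lem}

\begin{proof}
The limits $c_i$ of $c_{s-1,i}(n)$ satisfy $\sum_ic_ik_i^j=0$ for $0\le j\le s-2$. So $c_i=c/\prod_{j\ne i}(k_i-k_j)$ with $c\ne0$.

If $\gamma$ is an integer, then $\Pp_ne_\gamma=e_\gamma$. Also $\ell_ie_\gamma=0$ for $k_i<\gamma$, and $\ell_ie_\gamma\ne0$ for $k_i=\gamma$. This settles the integer case. Otherwise Rodrigues' formula gives
\[
\frac{\scalar{e_\gamma}{p_m}}{\sqrt{m+1/2}}=\frac{2^{\gamma+1}\Gamma(\gamma+1)^2}{\Gamma(\gamma+m+2)\Gamma(\gamma-m+1)}\sim d_\gamma(-1)^mm^{-2\gamma-2},\qquad d_\gamma\ne0 .
\]
Hence $\scalar{e_\gamma}{p_m}\,\ell_ip_m\sim d_\gamma m^{2k_i-2\gamma-1}$. For $k_i>\gamma$, summation yields
\[
\ell_i\Pp_ne_\gamma\sim d_\gamma\frac{n^{2k_i-2\gamma}}{2(k_i-\gamma)} .
\]
For $k_i<\gamma$ the Legendre series converges in $C^{k_i}$ and $\ell_ie_\gamma=0$. The partial sum is then minus the tail, and the same formula holds. By partial fractions,
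\[
n^{2\gamma}F(\Pp_ne_\gamma)\to\frac{d_\gamma}2\sum_i\frac{c_i}{k_i-\gamma}=-\frac{c\,d_\gamma}{2\prod_i(\gamma-k_i)}\ne0 .
\]

Finally, $F(e_{2s}p_m)=0$, and $e_{2s}p_m$ is a combination of the $p_i$ with $|i-m|\le2s$, with bounded coefficients. So $F(\Pp_n(e_{2s}p_m))$ vanishes unless $|m-n|\le2s$. In that case it is $O(n^{3/2-s})$ by \eqref{eq:F}.
\end{proof}

\section{Bounding the bias}\label{sec:bias}

\subsection{The cut-off in degree}
We allow for perturbed data, because these are needed in Section~\ref{sec:spread}.

\begin{lem}\label{lem:cut}
Let $x\in X$ and $y\in Y$ be such that $\norm x$ and $\norm{y-\K x}/\sqrt\alpha$ are moderate, and let $h=\Ga y$. Then $h$ is moderate, $\Pp_{N-2r}(h-x)$ is negligible, and $h$ is negligibly close in $H^{2s}$ to a polynomial of degree below $N+3r$.
\end{lem}

\begin{proof}
Let $g=(\alpha\I+\B\B^*)^{-1}y$ and $\psi=\K^*g$, so that $h=\C\psi$ and $y-\K h=\alpha g$. Put $E^2=\norm{\B^*g}^2+\alpha\norm g^2$. Lemma~\ref{lem:inverse} with $n=N$ gives $\norm\psi\lesssim N^{4s}E$. Also
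\[
E^2=\scalar yg\le\norm x\,\norm\psi+\norm{y-\K x}\,E/\sqrt\alpha .
\]
Hence $E$, $\psi$, $h$ and $\norm{\K(h-x)}/\sqrt\alpha$ are moderate.

We have $\kappa_m\ge q^{-r}\sqrt\alpha$ for $m<N-r$, and $\kappa_{N+r}\le q^r\sqrt\alpha$. Therefore
\[
\norm{\V_{N-r}(h-x)}\lesssim q^r\norm{\K(h-x)}/\sqrt\alpha,\qquad\norm{(\I-\V_{N+r})\psi}\lesssim q^rE .
\]
By \eqref{eq:loc}, both $\Pp_{N-2r}(h-x)$ and $(\I-\Pp_{N+2r})\psi$ are negligible. Now apply Lemma~\ref{lem:ode} to $\Pp_{N+2r}\psi$.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{prop:lower}
Let $x$ have boundary exponent $\gamma$. Suppose that $2\gamma+1<\nu$, or that $\op Tx$ is $e_\gamma$ times a polynomial. For all $a,\eta>0$ there is $\alpha_0>0$ such that
\[
\norm{\Ga y-x}\ge N^{\nu-2\gamma-1-\eta}\qquad\text{if }\alpha\le\alpha_0\text{ and }\norm{y-\K x}\le N^a\sqrt\alpha .
\]
\end{prop}

\begin{proof}
We use $F$ with $n=N+3r$. By Taylor's formula, $x=\sum_{j\ge0}\chi_je_{\gamma+j}+e_{2s}f$, with a finite sum, $\chi_0\ne0$ and $f\in L_2$. By hypothesis, either $1-\nu<-2\gamma$ or we can take $f=0$. So Lemma~\ref{lem:F} gives $|F(\Pp_nx)|\gtrsim N^{-2\gamma}$.

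The element $h=\Ga y$ lies in the range of $\C$, so that $Fh=0$. Let $\tilde h$ be the polynomial from Lemma~\ref{lem:cut}. Then $F\tilde h$ is negligible, and $F(\Pp_nx)=F(\Pp_n(x-\tilde h))+F\tilde h$. The norm of $F\Pp_n$ on $L_2$ is moderate, and $\Pp_{n-5r}(x-\tilde h)$ is negligible. Hence, up to a negligible term,
\[
F(\Pp_nx)=\sum_{n-5r\le m<n}\scalar{x-h}{p_m}\,Fp_m .
\]
By \eqref{eq:F} and the Cauchy--Schwarz inequality, the sum is $O(N^{1-\nu}r^\nu\norm{x-h})$. Thus $\norm{x-h}\gtrsim N^{\nu-2\gamma-1-\varepsilon\nu}$, and we choose $\varepsilon<\eta/\nu$.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
For integers $0\le j\le s-1$ and every $\eta>0$ we have $b_x(\alpha)\lesssim N^{\nu-2j+\eta}\norm x_{H^j}$ for small $\alpha$ and all $x\in H_0^j$.
\end{prop}

\begin{proof}
Let $\norm x_{H^j}\le1$, and use the functionals $F_l^\pm$ with $n=N-4r$. The Legendre polynomials $L_m$ with $L_m(1)=1$ satisfy
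\begin{equation}\label{eq:J}
(2m+3)\J L_{m+1}=L_{m+2}-L_m .
\end{equation}
So for $m\ge j$ the function $\J^jp_m$ lies in $H_0^j$, and it is a combination of $p_{m-j},\dots,p_{m+j}$ with coefficients $O((m+1)^{-j})$. The same holds with $s$ in place of $j$.

\emph{Step 1: correcting the boundary values.} Write $x=\sum_{m\ge j}f_m\J^jp_m$ with $\sum f_m^2\le1$. For $m<n-j$ we have $|F_l^\pm\J^jp_m|\lesssim n^{1/2-2j}$. For $|m-n|\le j$ we have $|F_l^\pm\Pp_n\J^jp_m|\lesssim n^{1/2-l-j}$ by \eqref{eq:F}. Larger $m$ do not contribute to $\Pp_nx$. Therefore
\[
n^{l-1/2}|F_l^\pm\Pp_nx|\lesssim n^{l+1/2-2j}+n^{-j}\lesssim n^{\nu-2j}.
\]
We seek $z=\Pp_nx+\sum_{i=0}^{2s-1}z_ip_{n+i}$ with all $F_l^\pm z=0$. Multiply these equations by $(\pm1)^nn^{-1/2}(n/2)^l$. By \eqref{eq:F} their matrix tends to $((\pm1)^ii^l)$. This matrix is invertible, because a nonzero polynomial of degree below $2s$ cannot vanish to order $s$ at both $\pm1$. We obtain $z$ in the domain of $\op A$ with
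\[
\norm{x-z}\lesssim N^{\nu-2j},\qquad\Pp_n(x-z)=0 .
\]

\emph{Step 2: $z-\Ra z$ is negligible.} We have $z=\C\psi$ with $\psi=\op Az$, and $z$ has degree below $N-3r$. By Lemma~\ref{lem:ode} and \eqref{eq:loc}, $\psi$ is negligibly close to $\psi'=\V_{N-r}\psi$. For all $f$ we have $|\scalar{\psi'}f|\lesssim q^r\norm{\psi'}\,\norm{\K f}/\sqrt\alpha$. Hence $\psi'=\K^*g$, with $\sqrt\alpha\norm g$ negligible. By \eqref{eq:basic},
\[
z-\Ra z=\C^{1/2}\Sa\B^*g+\Ma(\psi-\psi'),
\]
and this is negligible since $\norm{\Sa\B^*}\le\sqrt\alpha$.

\emph{Step 3: $\norm{\Ra(\I-\Pp_n)}\lesssim r^{s+1}$.} The operator $\Ra$ is moderate by Lemma~\ref{lem:cut}, and $\Ra(\I-\V_{N+r})$ is negligible by \eqref{eq:basic}. So $\Ra(\I-\Pp_{N+2r})$ is negligible by \eqref{eq:loc}. It remains to show that $\norm{\Ra p_m}\lesssim r^s$ for $n\le m<N+2r$.

Telescoping \eqref{eq:J} writes $L_m$ as one $L_{m'}$ with $m'\ge N+2r+s$, plus $O(r)$ terms $\J L_i$ with $m<i\le N+2r+s$ and coefficients $O(N)$. Do this $s$ times, each time setting aside the indices $i\ge N+2r+s$. We obtain a function $f=\J^sg\in H_0^s$ with
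\[
\Pp_{N+2r}(p_m-f)=0,\qquad\norm f\lesssim r^s,\qquad\norm f_\HH\lesssim\norm g\lesssim(Nr)^s .
\]
For $e=f-\Ra f$ we have $\norm e_\HH\le\norm f_\HH$ by \eqref{eq:basic}, and $\Pp_{N-2r}e$ is negligible by Lemma~\ref{lem:cut}. Jackson's inequality gives $\norm e\lesssim r^s$. As $\Ra(p_m-f)$ is negligible, $\norm{\Ra p_m}\lesssim r^s$ follows.

The three steps give $b_x(\alpha)\lesssim r^{s+1}N^{\nu-2j}$, and we choose $\varepsilon$ small.
\end{proof}

\subsection{Arbitrary operators}
We return to the general setting of Section~\ref{sec:setup}. The category argument below is in the spirit of \cite{F}, with the operator as the variable.

\begin{prop}\label{prop:generic}
If $x\in\HH$ and $\K$ is injective on $\HH$, then $b_x(\alpha)\to0$. If $x\notin\HH$, then a residual set of compact operators $\K$ are injective and satisfy $\limsup_{\alpha\to0}b_x(\alpha)=\infty$.
\end{prop}

\begin{proof}
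The first claim follows from \eqref{eq:basic}, because $\B$ is injective.

Let $x\notin\HH$. The set of compact $\K$ with $\norm{\Ra x}>n$ for some $\alpha<1/n$ is open. To see that it is dense, let $\K_0$ have finite rank. Since $\HH$ is dense, there is $z\in\HH$ with $\K_0z=\K_0x$ and $\norm z>n$. Let $\K_1$ be compact and of small norm, with kernel $\mathbb R(x-z)$ and with range orthogonal to that of $\K_0$. Then $\K=\K_0+\K_1$ is injective on $\HH$, and $\K x=\K z$. By the first claim, $\Ra x=\Ra z\to z$.

The same construction with injective $\K_1$ shows that the injective compact operators are dense. Let $(\phi_i)$ be an orthonormal basis. The non-injective operators are the union over $i,j$ of the sets of those $\K$ which annihilate some $u$ with $\norm u\le1$ and $\scalar u{\phi_i}\ge1/j$. These sets are closed, by weak compactness. Baire's theorem completes the proof.
\end{proof}

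\section{Bounding the posterior spread and the noise}\label{sec:spread}

For an arbitrary bounded operator $\K$, let
\[
\mathcal E(\delta)=\inf_{\hat x}\sup_{\norm x_\HH\le1}\mathbb E\norm{\hat x(y^\delta)-x}^2
\]
be the minimax risk. Let $\lambda_1\ge\lambda_2\ge\dots$ and $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of $\C$ and $\Ma$. The risk $\mathcal E$ is known to be comparable to the spread of a least favourable Gaussian prior, which depends on $\K$, see \cite{PWX}. The following bound concerns the given prior.

\begin{prop}\label{prop:spread}
For all $k$ and $\alpha$ we have $\mu_k\le\min\{7\,\mathcal E(\sqrt{\alpha/k}),\lambda_k\}$.
\end{prop}

\begin{proof}
The second bound follows from $\Ma\le\C$. For the first, let $f_i$ be orthonormal eigenvectors of $\Ma$, and let $w_i=\mu_i^{-1/2}\Sa\C^{1/2}f_i$. Then $\C^{1/2}w_i=\mu_i^{1/2}f_i$, and the $w_i$ are orthonormal for the form $\norm w^2+\norm{\B w}^2/\alpha$. Hence the $2^k$ points $k^{-1/2}\sum_{i\le k}\pm\mu_i^{1/2}f_i$ lie in the unit ball of $\HH$. Changing one sign moves the image under $\K$ by at most $2\sqrt{\alpha/k}$.

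We apply Assouad's argument \cite[\S2.7]{Ts} at the noise level $\sqrt{\alpha/k}$. For uniformly distributed signs, any estimator gets the $i$-th sign wrong with probability at least $\Phi(-1)>1/7$, where $\Phi$ is the normal distribution function. It then loses at least $\mu_i/k$ in that coordinate. So $7\,\mathcal E(\sqrt{\alpha/k})\ge k^{-1}\sum_{i\le k}\mu_i\ge\mu_k$.
\end{proof}

Next we show that the noise cannot cancel the bias found in Proposition~\ref{prop:lower}, even if $\alpha$ is chosen after seeing the data.

\begin{prop}\label{prop:noise}
Let Assumptions~\ref{ass:K} and~\ref{ass:C} hold, and let $x$ have boundary exponent $\gamma$ with $2\gamma+1<\nu$. For every $R>0$ there is $\alpha_0>0$ such that
\[
\mathbb P\Big(\inf_{0<\alpha\le\alpha_0}\norm{\xad-x}\ge R\Big)\to1\qquad\text{as }\delta\to0 .
\]
\end{prop}

\begin{proof}
Let $\sigma_0\ge\sigma_1\ge\dots$ be the singular values of $\B$, let $u_m\in Y$ be its left singular vectors, and let $\xi_m=\scalar\xi{u_m}$. The singular values of $\K$ are of order $\kappa_m$, so $\sigma_m\lesssim\kappa_m$. Apply Lemma~\ref{lem:inverse} with $n=2m$ on the span of the first $m+1$ left singular vectors of $\K$, and with $n=m$ to $u_m$. For large $m$ this gives
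\[
\sigma_m\gtrsim m^{-4s}\kappa_m,\qquad\norm{\K^*u_m}\lesssim m^{4s}\kappa_m .
\]
Let $M\ge1$ be the first index with $M^{4s+1}\kappa_M\le\delta$. Then $M\to\infty$, and by minimality $\delta\lesssim M^{4s+2}\kappa_M\lesssim M^{8s+2}\sigma_M$.

First let $\alpha\le\sigma_M^2$. From
\[
\scalar{\K\xad}{u_M}=\frac{\sigma_M^2}{\alpha+\sigma_M^2}\big(\scalar{\K x}{u_M}+\delta\xi_M\big)
\]
we get $2\norm{\xad}+\norm x\ge\delta|\xi_M|/\norm{\K^*u_M}\gtrsim M|\xi_M|$. The right side does not depend on $\alpha$, and it tends to infinity in probability.

Now let $\alpha\ge\sigma_M^2$, and put $y=\K x+\delta\sum_{m<2M}\xi_mu_m$. Then
\[
\sup_{\alpha\ge\sigma_M^2}\norm{\xad-\Ga y}\lesssim\frac\delta{\sigma_M^2}\Big(\sum_{m\ge2M}\sigma_m^2\xi_m^2\Big)^{1/2},
\]
and the right side has expectation $O(M^{12s+2}q^M)$. With probability tending to one, $\norm{y-\K x}\le\delta M$. If $N(\alpha)\ge M/2$, then $\delta M/\sqrt\alpha\lesssim N^{8s+3}$. Otherwise $\sqrt\alpha\ge q^{-M/2}\kappa_M$, and $\delta M/\sqrt\alpha$ is bounded. So Proposition~\ref{prop:lower} applies with $a=8s+4$. It gives $\norm{\Ga y-x}\ge R+1$ for $\alpha\le\alpha_0$, where $\alpha_0$ does not depend on $\delta$.
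\end{proof}

\section{Posterior contraction and its failure}\label{sec:spc}

We arrive at the main result.

\begin{thm}[Inconsistency for every scale]\label{thm:incons}
Let Assumptions~\ref{ass:K} and~\ref{ass:C} hold, and let $x$ have boundary exponent $\gamma$ with $2\gamma+1<\nu$. Then $b_x(\alpha)\ge N^{\nu-2\gamma-1-o(1)}\to\infty$ as $\alpha\to0$. Moreover, there is $\varrho>0$ such that
\begin{equation}\label{eq:main}
\sup_{\alpha>0}\post\big(z:\norm{z-x}\le\varrho\big)\to0\qquad\text{in probability, as }\delta\to0 .
\end{equation}
Thus the posterior is inconsistent for every deterministic or data-driven choice of $\alpha$, and for every hyperprior on $\alpha$. For the fixed prior, the posterior mass of every ball tends to zero in probability.
\end{thm}

\begin{proof}
The first claim is Proposition~\ref{prop:lower} with $y=\K x$. The function $b_x$ is continuous, and it tends to $\norm x$ as $\alpha\to\infty$. It has no zero, because $\K(x-\Ra x)=\alpha(\alpha\I+\B\B^*)^{-1}\K x\ne0$. So $\varrho:=\frac12\inf_\alpha b_x(\alpha)$ is positive.

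Let $R>\varrho$, and take $\alpha_0$ from Proposition~\ref{prop:noise}. Uniformly in $\alpha\ge\alpha_0$, we have $\norm{\xad-\Ra x}\lesssim\delta\norm{\B^*\xi}/\alpha_0$, and the spread is at most $\delta^2\tr\C/\alpha_0$. So the supremum in \eqref{eq:main} over these $\alpha$ tends to zero in probability.

A normal density on the line is at most $1/(2d)$ at distance $d$ from its mean, whatever the variance. By projection onto a line, a Gaussian measure whose mean is at distance at least $R$ from $x$ therefore gives mass at most $\varrho/(R-\varrho)$ to the ball in \eqref{eq:main}. With probability tending to one this applies to all $\alpha\le\alpha_0$ at once. Letting $R\to\infty$ proves \eqref{eq:main}.

The last argument works for any radius, which gives the claim for $\alpha=\delta^2$. A hierarchical posterior is a mixture of the measures $\post$, so it is covered by \eqref{eq:main}.
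\end{proof}

\begin{xmpl}[three inconsistent posteriors]
For each operator in Proposition~\ref{prop:ex}, Theorem~\ref{thm:incons} applies to the following priors and truths.
\begin{center}
\begin{tabular}{llcc}
prior & truth $x(t)$ & $\nu$ & $\gamma$\\\hline
$(-D^2)^{-2}$, Dirichlet & $1$ & $3/2$ & $0$\\
stationary Mat\'ern & $\sqrt{1-t^2}$ & $5/2$ & $1/2$\\
$(1-D^2)^{-4}$, Neumann & $1+t$ & $7/2$ & $1$
\end{tabular}
\end{center}
These truths lie in the range of a small power of $\C$. Under the link assumption of \cite{M} their bias would tend to zero, by the low-order case treated there. So that assumption fails for these pairs, whatever the link function.
\end{xmpl}

\begin{xmpl}[three dimensions]
Consider Gaussian deblurring on the unit ball of $\mathbb R^3$, with data on a concentric ball and the Dirichlet covariance $(-\Delta)^{-s}$, $s\ge2$. Both operators preserve radial functions. The map $f\mapsto tf(|t|)$ is a multiple of an isometry from radial onto odd functions, and it intertwines the Laplacians and the heat flows. It sends $x\equiv1$ to the function $t$, which has boundary exponent $0$. So the bias at $x\equiv1$ diverges here too, and the fixed prior is inconsistent.
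\end{xmpl}

The exponent in Theorem~\ref{thm:incons} is sharp. Let $\mathcal S_\beta$ be the set of functions on $[-1,1]$ whose extension by zero lies in the unit ball of $H^\beta(\mathbb R)$.

\begin{thm}[Exact exponent of the bias]\label{thm:sharp}
Under Assumptions~\ref{ass:K} and~\ref{ass:C}, for $0\le\beta\le s-1$,
\[
\sup_{x\in\mathcal S_\beta}b_x(\alpha)=N^{\nu-2\beta+o(1)}\qquad\text{as }\alpha\to0 .
\]
If $\beta>\nu/2$, the fixed prior is consistent, uniformly on $\mathcal S_\beta$. If $\beta<\nu/2$, then \eqref{eq:main} holds for some $x\in\mathcal S_\beta$.
\end{thm}

\begin{proof}
The spaces spanned by $\mathcal S_\beta$ form the interpolation scale between $L_2$ and $H_0^{s-1}$, see \cite[App.~B]{McL}. In particular $\op T$ preserves them, and Proposition~\ref{prop:upper} gives the upper bound.

For non-integer $\gamma>\beta-1/2$, a multiple of $\op T^{-1}((1+t)^\gamma(1-t)^s)$ lies in $\mathcal S_\beta$. Proposition~\ref{prop:lower} with $\gamma\downarrow\beta-1/2$ gives the lower bound. For $\beta<\nu/2$ we can have $2\gamma+1<\nu$, so Theorem~\ref{thm:incons} applies. Consistency for $\beta>\nu/2$ follows from \eqref{eq:spc}, since $\nu/2<s-1$.
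\end{proof}

The loss is due to the posterior. The coefficient $\scalar{\op Tx}{v_m}$ has an unbiased estimate with variance $O(\delta^2/\kappa_m^2)$. Keeping those with $m<N(\delta)$ is consistent at every $x\in L_2$, and has error $O(N^{-\beta})$ on $\mathcal S_\beta$.

We turn to what holds without any relation between $\K$ and $\C$.

\begin{thm}[Contraction for all operators]\label{thm:all}
The fixed prior is consistent at $x$ for every injective bounded operator if and only if $x\in\HH$. For every bounded operator $\K$ and all $\alpha,\delta>0$,
\begin{equation}\label{eq:all}
\sup_{\norm x_\HH\le1}\spc_x(\alpha,\delta)\le7\,\mathcal E(\sqrt\alpha)+\frac{2\delta^2}\alpha\sum_{k\ge1}\min\big\{7\,\mathcal E(\sqrt{\alpha/k}),\lambda_k\big\}.
\end{equation}
In particular the following hold as $\delta\to0$.
\begin{enumerate}
\item If $\mathcal E(\sqrt\delta)\lesssim\mathcal E(\delta)$, as is true for logarithmic rates, then $\alpha=\delta$ gives the minimax order $\mathcal E(\delta)$.
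\item If $\lambda_k\lesssim k^{-2s}$ for a real $s>1/2$, and $\mathcal E(\delta)\lesssim\delta^{2\theta}$ with $0<\theta<1$, then $\alpha=\delta^{2\theta_*/\theta}$ gives the order $\delta^{2\theta_*}$, where
\[
\theta_*=\theta\,\frac{2s-\theta}{2s-\theta^2}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The first statement is Proposition~\ref{prop:generic}. For $\norm x_\HH\le1$, \eqref{eq:basic} gives $b_x^2(\alpha)\le\norm{\C^{1/2}\Sa^2\C^{1/2}}\le\mu_1$. So \eqref{eq:all} follows from \eqref{eq:spc} and Proposition~\ref{prop:spread}.

In case (1) the bound is at most $7\,\mathcal E(\sqrt\delta)+2\delta\tr\C$. Iterating the hypothesis bounds $\mathcal E(\delta)$ from below by a negative power of $\log(1/\delta)$. Hence the second term is of smaller order.

In case (2), split the sum at $k=\alpha^{-\theta/(2s-\theta)}$. Both parts are $O(k^{1-2s})$. The bound is thus of order $\alpha^\theta+\delta^2\alpha^{-\omega}$, with $\omega=2s(1-\theta)/(2s-\theta)$. It remains to note that $\theta_*=\theta/(\theta+\omega)$.
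\end{proof}

\begin{xmpl}[the exponent $\theta_*$ is sharp]
Let $X=Y$ be $L_2$ on the circle $[-1/2,1/2)$, with the trigonometric basis $(\phi_k)_{k\ge1}$ and the norms $\norm x_a^2=\sum k^{2a}\scalar x{\phi_k}^2$. For $p\ge0$ and $0<\zeta<1$, let
\[
\C\phi_k=k^{-2s}\phi_k,\qquad\K_0\phi_k=k^{-p}\phi_k,\qquad\K x=|t|^{\zeta/2}\,\K_0x .
\]
Testing the data with $|t|^{-\zeta/2}\phi_k$ estimates $\scalar x{\phi_k}$ with variance $O(\delta^2k^{2p})$. Truncation gives $\mathcal E(\delta)\lesssim\delta^{2\theta}$ with $\theta=2s/(2s+2p+1)$. Since $\K^*\K\le\K_0^2$, the spread is at least that for $\K_0$. For $\alpha\le1$ the latter is of order $\delta^2\alpha^{-(2p+1)/(2s+2p)}=\delta^2\alpha^{-\omega}$.

Let $\psi\ne0$ be smooth and compactly supported in $(-1/2,1/2)$, with more than $s+p$ vanishing moments. For $h\le1$ the function $\psi_h=h^{-1/2}\psi(\cdot/h)$ satisfies $\norm{\psi_h}_a\asymp h^{-a}$ if $|a|\le s+p$. With a small constant $c$, the element $x=ch^{s+p}\K_0^{-1}\psi_h$ has
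\[
\norm x_\HH\le1,\qquad\norm x^2\asymp\norm x_{-s}\asymp h^{2s},\qquad\norm{\K x}^2\lesssim h^{2s+2p+\zeta}.
\]
Let $h^{2s+2p+\zeta}$ be a small multiple of $\min\{\alpha,1\}$. Then \eqref{eq:basic} gives $\scalar{\Ra x}x\le\norm x^2/2$. Hence $b_x^2(\alpha)\gtrsim\min\{\alpha,1\}^{\theta'}$, with $\theta'=2s/(2s+2p+\zeta)$.

By \eqref{eq:spc}, no choice $\alpha=\alpha(\delta)$ gives an exponent above $\theta'/(\theta'+\omega)$. This number tends to $\theta_*$ as $\zeta\to1$. So $\theta_*$ cannot be increased in Theorem~\ref{thm:all} for any $0<\theta\le2s/(2s+1)$.
\end{xmpl}

\section{Conclusion}\label{sec:concl}

For truths in the Cameron--Martin space, link conditions can be dispensed with. Consistency is automatic, logarithmic minimax rates are attained, and power rates lose at most the factor $\theta_*/\theta$ in the exponent.

For rougher truths, a relation between the operator and the prior is needed, and it is absent in the classical problems of Proposition~\ref{prop:ex}. There the bias on $\mathcal S_\beta$ is $N^{\nu-2\beta+o(1)}$ instead of $N^{-\beta}$, so it becomes worse as the prior becomes smoother. Since $\Ra x$ is the Tikhonov solution for exact data with penalty $\norm\cdot_\HH^2$, the same divergence occurs in deterministic regularization with oversmoothing penalties.

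The divergence is slow, because $N$ grows only logarithmically, and we make no claim about its size at practical noise levels. The proof uses differential boundary conditions. It leaves open fractional orders $s$, general domains in higher dimensions, hyperpriors on the smoothness or the length scale, and the borderline case $\beta=\nu/2$.

\end{document}
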